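\documentclass[aps,prd,12pt,notitlepage,nofootinbib,tightenlines]{revtex4-1}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\ep}{\epsilon}
\newcommand{\xb}{\bar x}
\newcommand{\Lb}{\bar L}
\newcommand{\lb}{\bar\lambda}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\s}{\slashed}
\newcommand{\nn}{\nonumber\\}
\begin{document}

\title{The complete two-parton twist-3 kernel of the $B\to\pi$ form factors
at next-to-leading order, and its relation to twist 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the next-to-leading-order (NLO) two-parton twist-3 kernel of
$f_+$, $f_0$ and $f_T$ in $B\to\pi$ transitions, at leading power in the
heavy-quark expansion. The partons are on shell, so the result is gauge
invariant, and it is exact in the pion momentum fraction $x_2$. The usual
subtraction of $k_T$ factorization counts a soft spectator quark twice and
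leaves a double infrared pole. We remove the pole by dividing the spectator's
rapidity range between the two wave functions, and obtain a finite kernel in
closed form. We also show that at small $x_2$ the twist-2 and twist-3 bare
kernels receive the same relative correction to all orders in $\alpha_s$.
The published NLO kernels, whose contributions have opposite signs, do not
obey this relation.
\end{abstract}
\maketitle

\section{Introduction}

In the perturbative QCD approach \cite{kT,pqcd}, transverse momenta regulate
the endpoints of the $B\to\pi$ form factors. The largest leading-order (LO)
term is proportional to the twist-3 pion amplitude $\phi_P$. Li, Shen and Wang
calculated the NLO correction at twist 2 \cite{LSW}. Cheng, Fan, Yu, L\"u and
Xiao extended their method to twist 3 \cite{CFYLX}. They reported an infrared
finite kernel and a correction of $-17\%$, which largely cancels a twist-2
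correction of $+24\%$. Both calculations keep only the leading terms at small
$x_2$. Both use off-shell partons, a procedure whose gauge invariance has been
disputed \cite{FMW}.

In soft-collinear effective theory (SCET) the same term belongs to the soft
form factor \cite{BF00,BF03}. Lange and Neubert found its operator basis and
tree-level coefficients \cite{LN}. Bell, B\"oer, Feldmann, Horstmann and
Shtabovenko resummed its double logarithms for $B_c\to\eta_c$ and checked them
to three loops \cite{Bell24,Bell26}. The twist-3 coefficient, called $D_2$ in
Ref.~\cite{Bell26}, does not enter their one-loop analysis. To our knowledge
it has not been calculated on shell beyond tree level.

In this paper we calculate it, and construct from it an infrared finite
kernel. The construction separates the $B$ meson from the pion in rapidity.
This idea is due to Manohar and Stewart \cite{MS}. The rapidity ordering of
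soft quarks, and cutoffs on inverse moments, are also used in
Refs.~\cite{Bell24,Bell26}. We combine it with soft-subtracted
transverse-momentum-dependent (TMD) wave functions \cite{TMD}. Our quark
amplitude is a crossed and degenerate limit of a one-loop triple-collinear
splitting amplitude \cite{split}, but we calculate it directly.

Section II fixes the notation and the LO formula. Section III gives the quark
diagrams, the effective diagrams and the NLO kernel. Section IV derives the
all-order relation between the two twists and compares with
Ref.~\cite{CFYLX}. Section V is a summary. The parameter integrals are
collected in the Appendix.

\section{LO analysis}

We work in the $B$ rest frame. The pion has energy $E=\eta m_B/2$ and moves
along $n$, with $n^2=\bar n^2=0$ and $n\cdot\bar n=2$. We write
$k^+=n\cdot k$ and $k^-=\bar n\cdot k$. The incoming spectator antiquark has
momentum $l=\omega\bar n/2$, with $\omega=x_1m_B$. The outgoing quark and
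antiquark have on-shell momenta $p_1$ and $p_2$. They carry fractions
$\xb=1-x$ and $x\equiv x_2$, and transverse momenta $\mp\mathbf p_T$. Define
\begin{equation}
P=p_1+p_2,\quad j=P-l,\quad s=P^2=\frac{p_T^2}{x\xb},\quad
Q^2=2E\omega=x_1\eta m_B^2 .
\end{equation}
The internal quark has virtuality $Q^2$ and the gluon has virtuality $xQ^2$.
We expand in $x_1$ but not in $x$. The pion is a flavor nonsinglet.

At leading power, twist-3 amplitudes enter only through the SCET current
$\bar\chi h_v$ \cite{BF03,LN}. Calling this contribution $\xi_3$, we have
\begin{equation}
f_+^{\rm T3}=C_+\xi_3,\qquad f_0^{\rm T3}=\eta\,C_0\xi_3,\qquad
f_T^{\rm T3}=C_T\xi_3 .
\end{equation}
With $a=\alpha_s(\mu)/4\pi$, the known hard coefficients are
\cite{BLNP,BF00}
\begin{align}
C_+&=1+aC_F\Big[-2\ln^2\frac{2E}{\mu}+5\ln\frac{2E}{\mu}-3\ln\eta
-2\Li(1-\eta)-\frac{\pi^2}{12}-6\Big],\nn
C_0&=C_++aC_F\Big[2+\frac{2\eta\ln\eta}{1-\eta}\Big],\qquad
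C_T=C_++aC_F\Big[\ln\frac{m_b^2}{\mu_T^2}-\frac{2\eta\ln\eta}{1-\eta}\Big],
\label{eq:C}
\end{align}
where $\mu_T$ is the scale of the tensor current. In the remaining diagrams
the $b$ quark acts as a Wilson line along $\bar n\propto l$.

There is a single two-parton twist-3 operator \cite{LN}. Its $B$ meson factor
defines $\phi_B^+$. Its pion factor is
$\bar\chi\s{\bar n}\gamma_5\,i\s\partial_\perp\chi$, whose matrix element we
write as $x\xb\,\phi_P(x)$ times a normalization. Without three-parton
amplitudes, $\phi_P=1$.

Both factors are scalars under rotations of the $d-2=2-2\ep$ transverse
dimensions. They cannot mix with other tensor structures, so we may extract
the coefficient with a trace. The two $\gamma_5$ matrices anticommute and
cancel. For a string $\Gamma$ on the quark line and $\Gamma'$ on the spectator
line, set $Q^2=1$ and define
\begin{equation}
\langle\Gamma\otimes\Gamma'\rangle=\lim_{s\to0}\frac1{4s}
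{\rm Tr}\,[\s p_2\s p_1\,\Gamma\,\s l\,\Gamma'],\qquad
\langle\Gamma^\mu\rangle\equiv\langle\Gamma^\mu\otimes\gamma_\mu\rangle .
\end{equation}
The trace is a polynomial in $s$, $2l\cdot p_1=\xb$ and $2l\cdot p_2=x$. It
vanishes for $p_1\parallel p_2$, so it is divisible by $s$. We may therefore
set $s=0$ in all denominators, which gives the hard-collinear region.

Inside $\langle\Gamma^\mu\rangle$ the vectors $l^\mu$ and $p_2^\mu$ give zero.
So do $\s p_1$ on the left and $\s l$ on the right. The basic values are
\begin{align}
&\langle\gamma^\mu\s p_1\rangle=\langle2p_1^\mu\rangle=\xb,\qquad
\langle\gamma^\mu\s p_2\rangle=-\langle\s j\gamma^\mu\rangle=(1-\ep)x,\nn
&\langle\gamma^\mu\s j\rangle=1-\ep x\equiv t,\qquad
\langle\s j\gamma^\mu\s p_1\s j\rangle=-\ep x\xb .
\label{eq:rules}
\end{align}
The tree diagram with a gluon from the Wilson line vanishes. The other tree
diagram gives
\begin{equation}
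H^{(0)}(\omega,x)=\frac{t}{\omega^2x},
\end{equation}
in agreement with Refs.~\cite{BF00,LN,CFYLX} at $\ep=0$.

Next we define the wave functions. Let $\Phi_B(\omega,k_T)$ be the TMD version
of $\phi_B^+$, with Wilson lines along $n$ to $+\infty$. Let
$\Psi^i(x,\mathbf k_T)$ be the TMD amplitude of
$\bar\chi\s{\bar n}\gamma_5\gamma_\perp^i\chi$, with Wilson lines along
$\bar n$ from $-\infty$, and put $\Phi_P=k_T^i\Psi^i/(x\xb)$. Both amplitudes
are soft-subtracted in the Collins scheme \cite{TMD}, at a common value $y_0$
of the rapidity $\frac12\ln(k^-/k^+)$. They are normalized so that their
$k_T$ integrals reduce to $\phi_B^+$ and $\phi_P$ at tree level.

The soft subtraction assigns gluons below $y_0$ to the $B$ meson and gluons
above $y_0$ to the pion. We apply the same rule to the spectator. An on-shell
spectator has $k^+k^-=k_T^2$, so the rule reads
\begin{align}
\hat\phi_B(\omega)&=\int_{k_T<M_B}d^2k_T\,\Phi_B,&M_B&=\omega\,e^{y_0},\nn
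\hat\phi_P(x)&=\int_{k_T<M_\pi}d^2k_T\,\Phi_P,&M_\pi&=2Ex\,e^{-y_0}.
\label{eq:cut}
\end{align}
Note that $M_BM_\pi=xQ^2$. We take $e^{2y_0}\sim E/\Lambda$, where $\Lambda$
is a hadronic scale. The factorization formula is
\begin{equation}
\xi_3=\frac{\pi\alpha_sC_F}{2N_c}\,\frac{f_Bf_\pi m_0m_B}{E^2}
\int_0^\infty\frac{d\omega}{\omega^2}\int_0^1\frac{dx}{x}\,
\hat\phi_B(\omega)\,\hat\phi_P(x)\,[1+aJ].
\label{eq:fact}
\end{equation}
Here $m_0$ is the chiral mass. The constants $f_B$ and $m_0$ only fix the
normalization, and the wave functions carry the scale dependence. The cuts
shrink the $k_T$ phase space like $\omega^2$ and $x^2$, so the endpoints
converge for bounded wave functions. Our task is to find $J$.

We do not include the three-parton twist-3 term. With its pion operator
renormalized in the $\overline{\rm MS}$ scheme, it does not affect $J$. Its
gluon would have to be absorbed by the quark or the antiquark, and that
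integrand is odd in the relative transverse momentum.

\section{NLO corrections}

\subsection{Quark diagrams}

We use Feynman gauge and normalize each diagram by the replacement
$t\to t+a(\mu^2/Q^2)^\ep R$ in $H^{(0)}$. Our notation is
\begin{gather}
\int_k=e^{\ep\gamma_E}\!\int\!\frac{d^dk}{i\pi^{d/2}},\qquad
N=e^{\ep\gamma_E}\Gamma(1+\ep),\qquad
c_\Gamma=N\frac{\Gamma^2(1-\ep)}{\Gamma(1-2\ep)},\nn
L=\ln x,\qquad \Lb=\ln\xb,\qquad \bar z=1-z\ \text{ for any fraction }z .
\end{gather}
A Wilson-line gluon gives zero if it attaches next to the incoming antiquark.
It also gives zero if it is contracted with a current
$\bar v(l)\gamma^\mu v(p_2)$. The same holds for two such gluons that merge.
On-shell self-energies are scaleless. Twelve contributions remain:
\begin{center}
\begin{tabular}{cll}\hline
 & Diagram & Relative color factor\\\hline
1 & internal quark self-energy & $C_F$\\
2 & gluon self-energy & included in $R_2$\\
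3, 4 & spectator vertex, Abelian and non-Abelian & $C_F-C_A/2$, \ $C_A/2$\\
5, 6 & quark vertex, Abelian and non-Abelian & $C_F-C_A/2$, \ $C_A/2$\\
7 & Wilson line to internal quark & $C_F$\\
8 & Wilson line to outgoing quark & $C_F-C_A/2$\\
9 & Wilson line to hard gluon & $C_A/2$\\
10 & Wilson line to outgoing antiquark & $C_F-C_A/2$\\
11, 12 & planar and crossed box & $C_F$, \ $C_F-C_A/2$\\\hline
\end{tabular}
\end{center}

Five of them are standard one-scale integrals. With
$b=t\,c_\Gamma/[\ep(1-2\ep)]$,
\begin{align}
R_1&=-(1-\ep)\,b,&
R_2&=\frac{(5-3\ep)C_A-2(1-\ep)n_f}{3-2\ep}\,x^{-\ep}b,\nn
R_3&=-\frac{2-\ep+2\ep^2}{\ep}\,x^{-\ep}b,&
R_4&=-x^{-\ep}b,\qquad R_7=\frac{2(1-\ep)}{\ep}\,b .
\label{eq:bub}
\end{align}

The quark vertex corrections have the denominator $D=k^2(k-p_1)^2(k-j)^2$:
\begin{align}
R_5&=\int_k\frac{\langle\gamma^\alpha(\s p_1-\s k)\gamma^\mu(\s j-\s k)
\gamma_\alpha\s j\rangle}{D},\qquad
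R_6=-\int_k\frac{\langle V^{\mu\nu\rho}\gamma_\nu\s k\gamma_\rho\s j\rangle}{D},\nn
V^{\mu\nu\rho}&=g^{\mu\nu}(2p_1-j-k)^\rho+g^{\nu\rho}(2k-p_1-j)^\mu
+g^{\rho\mu}(2j-p_1-k)^\nu .
\end{align}
We obtain $R_8$ from $R_5$ by $\gamma_\alpha\s j\to l_\alpha/(l\cdot k)$, and
$R_9$ from $R_6$ by $\gamma_\rho\s j\to l_\rho/[l\cdot(j-k)]$. In the
Wilson-line diagrams, transverse averaging replaces the shifted loop momentum
by a multiple of $l$, which gives zero. Only the shift itself contributes.

Assign Feynman parameters $\alpha_0,\alpha_1,\beta$ to the factors of $D$, and
put $\lambda=\beta+\xb\alpha_1$. The combined denominator is $\beta\lb$.
Define
\begin{equation}
{\cal T}[f]=N\!\int[d\alpha]\frac{f}{(\beta\lb)^{1+\ep}},\qquad
U=\frac{2N}{\ep}\int[d\alpha](\beta\lb)^{-\ep}
=\frac1\ep+3+\frac{xL}{\xb}+O(\ep).
\end{equation}
Equation (\ref{eq:rules}) then gives
\begin{align}
R_5&=(1-\ep)^2tU-2x\,{\cal T}\big[(1-\ep)^2\beta\bar\beta
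+\ep\xb(\bar\alpha_1\bar\beta-\ep\alpha_1\beta)\big],\nn
R_6&=(3-2\ep)tU+{\cal T}\big[\lambda-2t\lambda\bar\beta
+\ep x(2\xb-1)\beta-2(1-\ep)\xb\alpha_0\beta\big],\nn
R_8&=-2\,{\cal T}\big[(\lb-\ep x)\,\xb\alpha_0/\lambda\big],\nn
R_9&=-{\cal T}\big[\lambda+x\beta\,(2\lambda+\ep\lb-2\ep x)/\lb\big].
\label{eq:tri}
\end{align}

The four-point diagrams are
\begin{align}
R_{10}&=x\int_k\frac{\langle\gamma^\mu(\s j-\s k)\otimes
\gamma_\mu(\s p_2-\s k)\s l\rangle}
{(l\cdot k)\,k^2(k-p_2)^2(k-p_2+l)^2(k-j)^2},\nn
R_{11}&=x\int_k\frac{\langle\gamma^\nu(\s P-\s k)\gamma^\mu\s j\otimes
\gamma_\mu\s k\gamma_\nu\rangle}{k^2(k-l)^2(k-p_2)^2(k-P)^2},\nn
R_{12}&=x\int_k\frac{\langle\gamma^\nu(\s k+\s p_1-\s l)\gamma^\mu\s j\otimes
\gamma_\nu\s k\gamma_\mu\rangle}{k^2(k-l)^2(k-p_2)^2(k+p_1-l)^2}.
\label{eq:box}
\end{align}
For $r=r_1p_1+r_2p_2+r_3l$, and likewise for $k$, the box traces are
\begin{align}
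\langle\gamma^\nu\s r\gamma^\mu\s j\otimes\gamma_\mu\s k\gamma_\nu\rangle
&=2k_3[\xb r_1+(1-\ep)xr_2]+2(1-\ep)r_3[xk_2+(1-\ep)\xb k_1],\nn
\langle\gamma^\nu\s r\gamma^\mu\s j\otimes\gamma_\nu\s k\gamma_\mu\rangle
&=2\xb\{k_3(tr_1+\ep xr_2)+\ep r_3[xk_2+(\xb-\ep)k_1]\}.
\label{eq:traces}
\end{align}
With $r^\sigma k^\tau\to g^{\sigma\tau}$ they become, respectively,
\begin{equation}
n_p=8(1-\ep)(2-\ep)+4\ep^2t,\qquad
n_c=4t(5-3\ep-\ep^2)-8(1-\ep)(2-\ep).
\end{equation}

The integrals are done in the Appendix. In units of $c_\Gamma$ and up to
$O(\ep)$,
\begin{align}
R_5&=\frac1\ep+1+x+\frac{2x(1+x)L}{\xb},\nn
R_6&=\frac2\ep-\frac{L}{\ep\xb}+\frac{L^2}{2\xb}+\frac{(3x-2)L}{\xb}+3-x,\nn
R_8&=-\frac2{\ep^2}-\frac{2(\xb-\Lb)}{\ep}-4+2\xb\Lb-\frac{2x(1+x)L}{\xb}
-2L\Lb-\Lb^2-4\Li(x),\nn
R_9&=\frac1\ep-\frac{L}{\ep\xb}+\frac{L^2}{2\xb}-\frac{(2+3x)L}{\xb}-4-2x,\nn
R_{10}&=\frac2{\ep^2}+\frac{2(\xb-L)}{\ep}-2-2x-2L-\frac{2x^2L}{\xb}
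+2\xb\Lb+2L\Lb+L^2+4\Li(\xb),\nn
R_{11}&=\frac2{\ep^2}-\frac{2x}{\ep}
+\frac{1-2x}{\xb}\Big(L^2-\frac{2L}{\ep}\Big)-\frac{2xL}{\xb},\nn
R_{12}&=\frac2{\ep^2}-\frac2\ep\Big(x+\frac L\xb+\Lb\Big)+\frac{L^2}{\xb}
+\Lb^2+2(2x-1)\Lb .
\label{eq:results}
\end{align}
Adding them with their color factors gives the bare one-loop coefficient
\begin{align}
\frac{R}{c_\Gamma}={}&t\Big[\frac{\beta_0}{\ep}
+C_F\Big(\frac{4x^{-\ep}}{\ep^2}-\frac1\ep\Big)\Big]
+n_f\Big(\frac23L-\frac{10}9\Big)\nn
&+C_F\Big[\Big(1-4x-\frac{4x}{\xb}\Big)L+2\Lb+4\Li(\xb)-4\Li(x)-10\Big]\nn
&+C_A\Big[\frac{76}9-\Big(\frac83+\frac1\xb\Big)L-\Lb-2\Li(\xb)+2\Li(x)\Big],
\label{eq:R}
\end{align}
where $\beta_0=\frac{11}3C_A-\frac23n_f$. This is an on-shell matrix element
of a gauge-invariant current, so it is gauge invariant. The $C_A$ poles of
nine diagrams have combined into the running of the coupling.

\subsection{Effective diagrams}

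We now convolute the one-loop wave functions with $H^{(0)}$. We keep the
short-distance part, in which the loop transverse momentum $\kappa$ is of the
order of the cut $M$. The long-distance part is discussed in Sec.~III\,C. The
transverse integrals are
\begin{equation}
\frac{e^{\ep\gamma_E}\mu^{2\ep}}{\Gamma(1-\ep)}\int_0^{M^2}
\frac{d\kappa^2}{(\kappa^2)^{1+\ep}}\Big\{1,\ \ln\frac{\zeta}{\kappa^2}\Big\}
=c_\Gamma\Big(\frac{\mu^2}{M^2}\Big)^\ep
\Big\{-\frac1\ep,\ \frac1{\ep^2}-\frac1\ep\ln\frac{\zeta}{M^2}\Big\}+O(\ep).
\label{eq:kap}
\end{equation}
A gluon exchanged between a light line and the Wilson line of the other field
gives the standard TMD integrand \cite{TMD}
\begin{equation}
aC_F\,dz\Big[\frac{2z}{(1-z)_+}+\delta(1-z)\ln\frac{\zeta}{\kappa^2}\Big].
\label{eq:WL}
\end{equation}
Here $z$ is the line's momentum at the operator divided by its external
momentum. The logarithm is what results from cutting the gluon rapidity at
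$y_0$. Thus $\zeta=M_B^2$ for the spectator in the $B$ meson, $\zeta=M_\pi^2$
for the spectator in the pion, and $\zeta=\xb^2M_\pi^2/x^2$ for the quark.

Diagrams that stay on one field and its own Wilson line are scaleless. They
leave only their $\overline{\rm MS}$ counterterms. In units of $aC_F$ these
are, for a light line and for the heavy line,
\begin{equation}
z_q(\zeta)=-\frac1{\ep^2}-\frac1\ep\Big(\ln\frac{\mu^2}{\zeta}+\frac32\Big),
\qquad z_h=\frac{2y_0-1}{\ep}.
\end{equation}
The $y_0$ term in $z_h$ is the cusp between the heavy quark and the rapidity
boundary. The other term is its field renormalization.

\emph{$B$ meson.} Let $\omega'=y\omega$ be the momentum at the operator. The
tree kernel supplies $y^{-2}$ and the moving cut supplies $y^{-2\ep}$. The
spectator gives Eq.~(\ref{eq:WL}) with $z=y<1$. The heavy quark gives
$2\,dk^+/[k^+(\kappa^2+k^{+2})]$ with $k^+=\omega'-\omega>0$, which we expand
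for $\kappa\gg\omega$ and cut at the same $y_0$. The exchange between the two
quarks is power suppressed at large $\kappa$. In units of $aC_F$,
\begin{align}
S_B&=t\,c_\Gamma\Big(\frac{\mu^2}{M_B^2}\Big)^\ep\Big\{\frac2{\ep^2}
-\frac2\ep\int_0^1\!dy\,\frac{y^{-1-2\ep}-1}{1-y}
-\frac2\ep\int_1^\infty\!dy\,\frac{y^{-2-2\ep}-y^{-1}}{y-1}\Big\}\nn
&=t\,c_\Gamma\Big(\frac{\mu^2}{M_B^2}\Big)^\ep
\Big(\frac3{\ep^2}+\frac2\ep-4\Big).
\label{eq:SB}
\end{align}
The two integrals are $-1/(2\ep)+\pi^2\ep/3$ and $-1-(\pi^2/3-2)\ep$. At fixed
$y$, the poles together with the counterterms reproduce the Lange--Neubert
evolution of $f_B\phi_B^+$ \cite{LN2}.

\emph{Pion.} Let the antiquark have $(x',\mathbf k_T)$ at the operator, and
first take $z=x'/x<1$. The vertex is $\s k_\perp\s l$. Its tree trace is
$2\,\mathbf k_T\cdot\mathbf p_T=2x\xb s$.

In the Wilson-line diagram $\boldsymbol\kappa=\mathbf k_T-z\mathbf p_T$.
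Expanding to first order in $\mathbf p_T$ and integrating by parts, we have
for a cutoff function $F$
\begin{equation}
\int\frac{d^{d-2}\kappa}{(\kappa^2)^{1-\nu}}\,
\frac{\mathbf k_T\cdot\mathbf p_T}{p_T^2}F(k_T^2)
=z\,\frac{1-\nu}{1-\ep}\int\frac{d^{d-2}\kappa}{(\kappa^2)^{1-\nu}}F(\kappa^2).
\end{equation}
So Eq.~(\ref{eq:WL}) is multiplied by $z/(1-\ep)$. Differentiating in $\nu$
shows that its logarithm is also shifted by $+1$.

The exchange between quark and antiquark has the numerator
\begin{equation}
{\rm Tr}[\gamma_\nu\s p_2\s p_1\gamma^\nu(\s P-\s k)\s k_\perp\s l\s k]
=4k_T^2\big\{s[1-\ep(x\xb'+\xb x')]+\ep\,\mathbf p_T\cdot\mathbf k_T\big\}.
\end{equation}
At the pole $k^2=0$ the quark denominator is $-k_T^2/x'$. The gluon supplies
$dz/(\mathbf k_T-z\mathbf p_T)^2$. After angular averaging and division by the
tree trace, this diagram gives
$(2z/\xb)[1-\ep x\xb'+\ep^2x'\xb/(1-\ep)]$.

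Multiplying both diagrams by $x\xb/(x'\xb')$ yields the kernel for $\Phi_P$:
\begin{equation}
K=\frac2{1-\ep}\Big[\frac1{(1-z)_+}-\frac{\ep}{\xb'}
+\frac{\ep^2x'\xb}{\xb'}\Big]-2\ep x
+\frac{\delta(1-z)}{1-\ep}\Big(\ln\frac\zeta{\kappa^2}+1\Big).
\label{eq:K}
\end{equation}
For $x'>x$ one exchanges $x\leftrightarrow\xb$ and $x'\leftrightarrow\xb'$,
with $z=\xb'/\xb$. At $\ep=0$ the nonlocal part is $2dx'/|x-x'|$ with a plus
prescription. Hence $\phi_P=1$ is an eigenfunction. Its eigenvalue gives
$d\ln m_0/d\ln\mu^2=3aC_F$, the known running of the chiral mass.

We integrate $K$ against $(x/x'-\ep x)(x'/x)^{-2\ep}$. Omitting the $\delta$
terms, the two ranges give, up to $O(\ep^2)$,
\begin{equation}
I_<=-\frac t\ep+2\ep\Big(\Lb+\frac{\pi^2}3\Big),\qquad
I_>=2L+2\ep\big[(1+x)L-1-2\Li(\xb)\big].
\end{equation}
For $I_<$ we separated the endpoint value $K(0)=2t$. For $I_>$ we substituted
$w=x/x'$. In the transverse integral the two $\delta$ terms give
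$t[2/\ep^2-2(\Lb-L)(1/\ep+1)]$. Adding $-(I_<+I_>)/\ep$, we find
\begin{equation}
S_\pi=c_\Gamma\Big(\frac{\mu^2}{M_\pi^2}\Big)^\ep
\Big[t\Big(\frac3{\ep^2}-\frac{2\Lb}\ep\Big)+2-\frac{2\pi^2}3-4\Lb-4xL
+4\Li(\xb)\Big].
\label{eq:Spi}
\end{equation}

\subsection{NLO hard kernel}

We first explain why the short-distance parts suffice. Soft and collinear
gluons cancel between the quark and effective diagrams by the standard TMD
subtraction. The remaining long-distance region has an internal spectator $k$
near its mass shell, with $k_T\ll\sqrt{E\Lambda}$. As an infrared regulator,
keep only $k_T>m$, where $\Lambda\sqrt{\Lambda/E}\ll m\ll\Lambda$.

If the spectator's rapidity is below $y_0$, then
$k^+>me^{-y_0}\gg\Lambda^2/E$. The lines between it and the pion can be
expanded in $\mathbf p_T$, and the integrand becomes that of
$\Phi_B^{(1)}\otimes H^{(0)}$. If its rapidity is above $y_0$, then
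$k^->me^{y_0}\gg\Lambda$. The lines between it and the $B$ meson can be
expanded, and the integrand becomes that of $H^{(0)}\otimes\Phi_P^{(1)}$. By
Eq.~(\ref{eq:cut}), each configuration is subtracted exactly once.

The difference is therefore independent of the hadronic scales, and we may set
them to zero. The lower bound on $m$ excludes the messenger region of
Ref.~\cite{LN}. Like Ref.~\cite{MS}, we assume that this region, which lies
below the confinement scale, is absent in hadrons.

The current has the counterterm
$z_J=-1/\ep^2-[2\ln(\mu/2E)+5/2]/\ep$ \cite{BLNP}. Define
\begin{equation}
\ell=\ln\frac{\mu^2}{x_1x_2\eta m_B^2},\qquad
\delta=\ln\frac{M_\pi}{M_B}=\ln\frac{\eta x_2}{x_1}-2y_0 .
\end{equation}
The counterterms combine into
\begin{equation}
z=z_J-z_h-z_q(M_B^2)-z_q(M_\pi^2)-z_q\Big(\frac{\xb^2M_\pi^2}{x^2}\Big)
=\frac2{\ep^2}+\frac{2\ell+3-2\Lb}{\ep}.
\end{equation}
After renormalizing the coupling, the kernel is
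\begin{equation}
J=\Big(\frac{\mu^2}{Q^2}\Big)^\ep R-\frac{t\beta_0}{\ep}
+C_F\,(t\,z-S_B-S_\pi).
\end{equation}
All poles multiply $t$. Using $\ln(\mu^2/M_{B,\pi}^2)=\ell\pm\delta$, their
$C_F$ coefficients are
\begin{align}
\ep^{-2}:&\quad 4+2-3-3=0,\nn
\ep^{-1}:&\quad(4\ell-1)+(2\ell+3-2\Lb)-(3\ell+3\delta+2)
-(3\ell-3\delta-2\Lb)=0 .
\end{align}
The cancellation holds for every $x$. The finite remainder is our main result:
\begin{align}
J={}&\beta_0\ell-\frac{10}9n_f
+C_A\Big[\frac{76}9-\frac{x\ln x}{\xb}-\ln\xb+2\Li(x)-2\Li(\xb)\Big]\nn
&+C_F\Big[-\ell^2-3\ell-3\delta^2-2\delta+2(\ell-\delta+3)\ln\xb
-\frac{4x\ln x}{\xb}-4\Li(x)+\frac{5\pi^2}6-8\Big].
\label{eq:J}
\end{align}
Together with Eqs.~(\ref{eq:C}) and (\ref{eq:fact}), it gives the twist-3 term
of all three form factors at NLO.

The cut on the spectator is essential. In the conventional tree kernel, $k_T$
enters through $k_T^2/\omega'$ and $k_T^2/x'$. The transverse integrals are
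then cut at $M^2\propto y$ or $z$, instead of $y^2$ or $z^2$. For a cut
$M^2\propto y^n$, the endpoint part of Eq.~(\ref{eq:SB}) is
\begin{equation}
-\frac2\ep\int_0^1dy\,y^{-1-n\ep}=\frac{2}{n\ep^2},
\label{eq:end}
\end{equation}
and the same holds for the pion. With $n=1$ the double poles add up to
$4+2-4-4=-2$. The conventional subtraction thus leaves $-2C_F/\ep^2$. Each
wave function then covers the whole soft-spectator region, which the quark
diagrams contain only once.

\section{Comparison of the twist-2 and twist-3 corrections}

References \cite{LSW,CFYLX} work in the region $x_1\ll x_2\ll1$. There the
dominant twist-2 term is proportional to $\phi_B^-\phi_A/(\omega x^2)$. Call
its bare two-parton coefficient $D_1$, and the twist-3 coefficient $D_2$. To
every order in $\alpha_s$, and for any $\ep$,
\begin{equation}
\frac{D_1}{D_1^{(0)}}=\frac{D_2}{D_2^{(0)}}={\cal S}(xQ^2),
\label{eq:mirror}
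\end{equation}
up to terms suppressed by a power of $x$. The derivation has three steps.

\emph{Reduction to Wilson lines.} For $x\ll1$ there are two classes of
momenta, $(k^+,k^-,k_T)\sim(\omega,E,Q)$ and $(\omega,xE,\sqrt x\,Q)$. The
second class is ultrasoft relative to the first, and it contains $l$ and
$p_2$. By the decoupling theorem of Ref.~\cite{BPS}, it couples to the first
class at leading power only through an outgoing Wilson line $Y_n$. It couples
to the $b$ quark through an incoming line $Y_{\bar n}$. What remains of the
first class is the matrix element of $\bar\chi$ between the vacuum and one
on-shell quark. This has no scale and receives no correction. All corrections
therefore sit in the color-singlet projection of
\begin{equation}
{\cal M}=\langle\bar q(p_2)|\,T\,[Y_n^\dagger Y_{\bar n}](0)\,|\bar q(l)\rangle .
\end{equation}

\emph{Dirac structure.} Now allow the on-shell momentum $l$ a transverse
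component. The massless spectator line has an odd number of Dirac matrices,
built from $\s n$, $\s{\bar n}$, $\s l$ and $\s p_2$. The Dirac equation
removes the last two, and $\s n\s{\bar n}\s n=4\s n$. Hence, in any dimension,
\begin{equation}
{\cal M}=\bar v(l)\Big[{\cal A}\,\frac{\s n}{l^+}
+{\cal B}\,\frac{\s{\bar n}}{p_2^-}\Big]v(p_2).
\end{equation}
The first structure is linear in $\mathbf p_T$ and matches onto the twist-3
operator. The second is linear in $\mathbf l_T$. It selects the small
component of the spectator field, which defines $\phi_B^-$. We therefore need
${\cal A}$ and ${\cal B}$ only at zero transverse momentum. Invariance under
rescaling of $n$ and $\bar n$ makes them functions of $l^+p_2^-=xQ^2$ alone.
The two ratios in Eq.~(\ref{eq:mirror}) are ${\cal B}/{\cal B}^{(0)}$ and
${\cal A}/{\cal A}^{(0)}$.

\emph{Reflection.} The antiunitary symmetry $PT$ exchanges the initial and
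final antiquarks. It also exchanges the incoming and outgoing Wilson lines. It
thus maps ${\cal M}$ to the same amplitude with
$(n,p_2)\leftrightarrow(\bar n,l)$. On diagrams, it reverses the order of the
vertices along both lines. This exchange swaps the two Dirac structures and
preserves $l^+p_2^-$. Hence ${\cal A}={\cal B}$, which proves
Eq.~(\ref{eq:mirror}).

Our explicit result has the required form. For $x\to0$ the separate dependence
on $Q^2$ cancels in Eq.~(\ref{eq:R}), leaving
\begin{equation}
{\cal S}=1+a\,c_\Gamma\Big(\frac{\mu^2}{xQ^2}\Big)^\ep\Big[\frac{\beta_0}\ep
+C_F\Big(\frac4{\ep^2}-\frac1\ep+\frac{2\pi^2}3-10\Big)
+C_A\Big(\frac{76}9-\frac{\pi^2}3\Big)-\frac{10}9n_f\Big].
\end{equation}
The pole $4C_F/\ep^2$ agrees with the leading pole of $D_1$ in Eq.~(4.6) of
Ref.~\cite{Bell26}, as Eq.~(\ref{eq:mirror}) demands.

The relation carries over to the subtracted one-loop kernels. Define the
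twist-2 term with the cuts (\ref{eq:cut}). Its pion wave function is
unweighted. Its $B$ wave function is weighted with $k_T^i$ and reduces to
$\phi_B^-$ when three-parton amplitudes are dropped. For $x\ll1$ the pion's
active quark is eikonal, as the heavy quark is for $\kappa\gg\omega$. The
short-distance effective diagrams of the two mesons are then mirror images.

By Eqs.~(\ref{eq:SB}) and (\ref{eq:Spi}), an unweighted wave function gives
$3/\ep^2+2/\ep-4$ and a weighted one gives $3/\ep^2+2$, whichever meson it
belongs to. The counterterms are unchanged. Passing from twist 3 to twist 2
therefore only exchanges $M_B$ and $M_\pi$:
\begin{equation}
J_{\rm T2,\,T3}=\beta_0\ell-\frac{10}9n_f+C_A\Big(\frac{76}9-\frac{\pi^2}3\Big)
+C_F\Big(-\ell^2-3\ell-3\delta^2\pm2\delta+\frac{5\pi^2}6-8\Big).
\label{eq:small}
\end{equation}
The upper sign is for twist 2. Both terms multiply the same hard coefficients
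(\ref{eq:C}). At $\ell=\delta=0$ and $n_f=4$, both factors $1+aJ$ equal
$1+0.90\,\alpha_s$.

The NLO factors used in Ref.~\cite{CFYLX} do not have this form, and a change
of scheme cannot account for the difference. One-loop wave functions and jet
functions are proportional to $C_F$, so the $C_A$ part of a kernel does not
depend on their definition. Ours contains no double logarithm. In
Ref.~\cite{CFYLX}, diagram 4(f) leaves an uncancelled term
$-\ln^2x_1/(4N_c)$ in units of $a$, and hence a term $-\frac14C_A\ln^2x_1$.

The same paper takes the Wilson-line diagrams of $\phi_B^+$ to be half their
twist-2 values. Its $B$ meson subtraction contains no double logarithm of the
gluon virtuality, so the endpoint term (\ref{eq:end}) is missing on that side.
This explains why the double counting was not seen there.

\section{Summary}

We have calculated the two-parton twist-3 contribution to $f_+$, $f_0$ and
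$f_T$ at NLO, and found the following.
\begin{itemize}
\item[(i)] Equation (\ref{eq:R}) is the gauge-invariant one-loop coefficient
for arbitrary $x_2$.
\item[(ii)] The conventional subtraction of $k_T$ factorization leaves a double
pole at twist 3. Cutting the spectator at the same rapidity as the gluons
removes all poles and gives Eq.~(\ref{eq:J}).
\item[(iii)] At small $x_2$ the twist-2 and twist-3 bare kernels have the same
relative correction to all orders. The subtracted NLO factors differ only by
the scheme logarithm $\alpha_sC_F\,\delta/\pi$. Opposite signs of the integrated
corrections could arise only from the way the wave functions weight $\ell$ and
$\delta$.
\end{itemize}

We have established Eq.~(\ref{eq:fact}) by partonic matching at one loop, not
to all orders. We have not shown that gluon virtualities of order $\Lambda^2$
are negligible at the physical $b$ mass. We give no new value of $f_+(0)$.
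That requires wave functions in the scheme of Eq.~(\ref{eq:cut}) and the
three-parton terms.

\appendix
\section{Parameter integrals}

All integrals are defined by analytic continuation in $\ep$. We write
$B_{mn}=\int_0^1dz\,z^{m-1-\ep}\bar z^{\,n-1-\ep}$.

For $R_5$ and $R_6$, set $\alpha_1=\bar\beta y$. Then
$\lb=\bar\beta(1-\xb y)$, and the integrals factorize into the $B_{mn}$ and
elementary integrals of powers of $1-\xb y$.

For $R_8$ and $R_9$, use $\xb\alpha_0=\xb-\lambda+x\beta$ and
\begin{equation}
{\cal T}[f]=\frac N\xb\int_0^1\frac{d\lambda}{\lb^{1+\ep}}
\int_{\max[0,(\lambda-\xb)/x]}^{\lambda}\frac{d\beta}{\beta^{1+\ep}}\,f .
\end{equation}
The $\beta$ integral is elementary. In the term from its lower limit, put
$\lambda=1-x\bar z$. This gives
\begin{align}
R_8&=-\frac{2N}\xb\Big[\Big(\frac1\ep+\frac x{1-\ep}\Big)(B_{11}-\ep xB_{10})
-\frac\xb\ep(B_{01}-\ep xB_{00})-\frac{x^{-\ep}I}{\ep(1-\ep)}\Big],\nn
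I&=x^2\!\int_0^1\!dz\,\frac{z^{1-\ep}(\bar z-\ep)}{\bar z^{1+\ep}(1-x\bar z)}
=x+x^2+\xb\Lb+\ep\Big[2x-x\xb\Lb-2\xb\,\Li(x)-\frac\xb2\Lb^2\Big]+O(\ep^2),\nn
R_9&=\frac{c_\Gamma}\xb\Big\{-\frac{1-\ep}{\ep^2(1-2\ep)}
-x\Big[\frac{2(2-\ep)}{\ep(1+\ep)(1-2\ep)}-\frac1{1-2\ep}
-\frac{2x}{1+\ep}\Big]\nn
&\qquad\quad+x^{-\ep}\Big[\frac1{\ep^2}+\frac{2t}{\ep(1+\ep)}
+\frac{(3-\ep)x}{\ep(1-2\ep)}\Big]\Big\}.
\end{align}

In the four-point integrals, assign $\alpha_0,\dots,\alpha_3$ to the quadratic
denominators in the order of Eq.~(\ref{eq:box}).

For $R_{10}$, let $\lambda=2l\cdot k=x\bar\alpha_0+\xb\alpha_3$ at the shifted
momentum. The trace reduces to
$(x-\lambda)(\lb-\ep x\alpha_0)+\xb\alpha_3\lb=x\alpha_0[\lb+\ep(\lambda-x)]$.
Thus
\begin{equation}
R_{10}=2x^2(1+\ep)N\int[d\alpha]\,
\frac{\alpha_0[\lb+\ep(\lambda-x)]}
{\lambda\,(x\alpha_0\alpha_2+\alpha_0\alpha_3+\xb\alpha_1\alpha_3)^{2+\ep}}.
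\end{equation}
At fixed $\alpha_0$ and $\alpha_3$, the bracket in the denominator is linear in
$\alpha_1$ with slope $\lambda-x$. It runs from $\alpha_0\lambda$ to
$\alpha_3\lb$. We integrate over $\alpha_1$, and then over the remaining
parameter at fixed $\lambda$:
\begin{align}
R_{10}=\frac{2N}{1-\ep}\int_0^1d\lambda\Big(\frac t\lambda-1+\ep\Big)\Big\{
&-(\lambda\lb)^{-\ep}\Big[\frac x{\xb\lambda}+\frac1{\ep\lb}\Big]
+\frac{x\,\theta(x-\lambda)}{\xb\,\lambda^{1+\ep}}
\Big(1-\frac\lambda x\Big)^{-\ep}\nn
&+\frac{\theta(\lambda-x)}{\ep\,\lb^{1+\ep}}
\Big(\frac{\lambda-x}\xb\Big)^{-\ep}\Big\}.
\end{align}
The first two terms are Beta functions. The third also needs
\begin{equation}
\xb\int_0^1dw\,\frac{(w\bar w)^{-\ep}}{1-\xb w}
=-L+\ep\Big[2\Li(\xb)+\frac{L^2}2\Big]+O(\ep^2).
\end{equation}

For $R_{11}$, let $\rho=x\alpha_2+\alpha_3$. Equation (\ref{eq:traces}) gives
\begin{equation}
R_{11}=xN\int[d\alpha]\Big\{
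\frac{2(1+\ep)\alpha_1[t-2(1-\ep)\rho-\ep^2\xb\alpha_3]}{(\alpha_1\rho)^{2+\ep}}
+\frac{n_p}{2(\alpha_1\rho)^{1+\ep}}\Big\}.
\end{equation}
This factorizes with $\alpha_2=\sigma\bar y$ and $\alpha_3=\sigma y$. The
result is
\begin{equation}
R_{11}=\frac{2c_\Gamma}{\ep^2}\Big[t+\frac{(1-2x+\ep x)(x^{-\ep}-1)}{\xb}\Big]
+O(\ep).
\end{equation}

For $R_{12}$, set $\alpha_1+\alpha_3=\sigma$, $\alpha_3=\sigma y$ and
$\alpha_2=\bar\sigma z$. The combined denominator is $\sigma\bar\sigma\rho$,
now with $\rho=\xb y+xz$. Let $M_0$, $M_y$ and $M_z$ be the integrals of
$\rho^{-2-\ep}$ over the unit square with weights $1$, $y$ and $z$. The
$\sigma$ integral gives
\begin{equation}
\frac{R_{12}}{x\,c_\Gamma}=2\xb(1+\ep)\Big[-\frac{tM_0}\ep
+\frac{[t(1-\ep)/\ep+\ep(\xb-\ep)]M_y+xM_z}{1-2\ep}\Big]
-\frac{n_c(\xb M_y+xM_z)}{2(1-2\ep)},
\end{equation}
where
\begin{equation}
M_0=\frac{1-x^{-\ep}-\xb^{-\ep}}{\ep(1+\ep)x\xb},\qquad
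M_y=\frac1{(1+\ep)x\xb^2}\Big[\frac{x(x^{-\ep}-1)}\ep
+\frac{x^{1-\ep}+\xb^{1-\ep}-1}{1-\ep}\Big].
\end{equation}
The integral $M_z$ follows from $M_y$ by $x\leftrightarrow\xb$. Expanding
these expressions in $\ep$ gives Eq.~(\ref{eq:results}).

\end{document}
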